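\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Lyap}{Lyap}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Basins with interior: invariant elliptic curves in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic curve that is invariant under a rational map of the complex projective plane can attract a set of positive measure. Bonifant, Dabija and Milnor conjectured that its basin lies in the Julia set, has no interior points, and has measure zero when the transverse Lyapunov exponent is positive. We disprove all three statements: every smooth cubic is invariant under a holomorphic map for which this exponent is positive and a wandering Fatou component converges to the cubic. We also prove that every invariant elliptic curve contains a repelling periodic point.
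\end{abstract}

\maketitle

\section{Introduction}

A submanifold with chaotic dynamics may attract nearby points along some of its orbits and repel them along others. It can then be a metric attractor in the sense of \cite{Mil}, with a basin of positive measure, although this basin contains no open set. Such basins are called riddled \cite{AYYK}. The boundary circles in Kan's map of the cylinder \cite{Kan} are the standard example.

Bonifant, Dabija and Milnor \cite{BDM} found this phenomenon for holomorphic maps of $\PP^2=\PP^2(\C)$. Let $f$ be a rational map of degree $d\ge2$, and let $\cC=f(\cC)$ be a curve of genus one that contains no point of indeterminacy. On the torus that normalizes $\cC$, the map $f$ is affine, with a multiplier $a$ satisfying $|a|^2=d$. The basin of $\cC$ and, for smooth $\cC$, the transverse Lyapunov exponent are
\[
\mathcal B(\cC)=\{x\;;\;\dist(f^k(x),\cC)\to0\},\qquad
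\Lyap(f)=\int_{\cC}\ln\|D^\perp f\|\,d\mathrm{Leb}.
\]
Here $D^\perp f$ is the action of $Df$ on the normal bundle, and $\mathrm{Leb}$ is normalized Haar measure. It is proved in \cite{BDM} that $\cC$ never has a trapping neighborhood. The following statements are put forward in Sections 4, 1 and 2 of that paper, respectively.
\begin{enumerate}[label=(\Roman*)]
\item The basin $\mathcal B(\cC)$ is contained in the Julia set of $f$.
\item The basin $\mathcal B(\cC)$ has no interior points.
\item If $\Lyap(f)>0$, then $\mathcal B(\cC)$ has measure zero.
\end{enumerate}
The last one is part of their conjecture that $\cC$ is a metric attractor if and only if $\Lyap(f)<0$. Taflin \cite{Taf} proved the ``if'' part. To our knowledge (I), (II) and (III) have remained open.

Theorem~\ref{t:main} below shows that all three are false, for every smooth cubic. It gives a holomorphic map with $\Lyap(f)>0$ that has a wandering Fatou component inside $\mathcal B(\cC)$. The degree of this map is large, and we do not decide what happens in the degree four Desboves family studied in \cite{BDM,BT}. For that family, \cite{BDM} derives (II) from (I) by means of a repelling fixed point on the curve. Theorem~\ref{t:rep} shows that a repelling periodic point exists on every invariant elliptic curve.

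Our starting point is an idea that Fakhari, Homburg and van Strien \cite[Lemma~2.10]{FHS} use for Kan's example on the Riemann sphere, and that they adapt from work on iterated function systems. Let an orbit stay for a long time near a transversally attracting fixed point, and then near a transversally repelling one. If the two multipliers are independent, the two waiting times can be chosen to bring the orbit to nearly any prescribed complex height above the invariant manifold. In \cite{FHS} this drives open sets out of a basin. We use it to keep an open set inside, by steering an orbit to heights at which the whole derivative of an iterate vanishes. The remaining error in the height is removed by moving zeros of $D^\perp f$.

Wandering Fatou components in $\PP^2$ were first found in \cite{ABDPR}, by parabolic implosion. Closer to this paper are the wandering domains that Colli and Vargas \cite{CV}, Kiriki and Soma \cite{KS} and Berger and Biebler \cite{BB} obtain from chains of tangencies. From these works we take the principle that quadratic folds overcome expansion if the return times grow slowly enough. From \cite{BB} we take the device of maintaining only a fixed number of the latest conditions, which allows a finite-dimensional family. Their tangencies come from unstable manifolds of a horseshoe and occur at fixed locations. These are not available here: the unstable manifolds of saddles on $\cC$ lie inside $\cC$, and our folds have to converge to $\cC$.

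\section{A wandering domain in the basin of a cubic}

Fix a smooth cubic $\cC$ and identify it with $\C/\Omega$, where $\Omega=\Z+\tau\Z$, $\operatorname{Im}\tau>0$, and $0$ is a flex. Write $\Gamma=\R/\Z\subset\cC$ and
\[
K_0=\Gamma\cup\bigcup_{t\ge1}(\Gamma+4^{-t}\tau)\cup\bigcup_{t\ge2}(\Gamma-4^{-t}\tau),\qquad K=K_0\cup(\Gamma-\tau/4).
\]
These are compact sets of zero area, and $4K\subset K$.

Take the tangent at the flex $\tau/3\notin K$ as the line at infinity. By the Nullstellensatz there is a polynomial vector field $\mathcal V$ transverse to the affine part of $\cC$. Then $(z,w)\mapsto z+w\mathcal V(z)$ defines coordinates $z\in\cC$, $w\in\C$ on a neighborhood of $K$ in $\PP^2$. We call $w$ the height. A map that acts on $\cC$ as multiplication by $4$ has the form
\[
g(z,w)=\big(4z+wB(z,w),\,wQ(z,w)\big),
\]
and its transverse derivative is $\lambda(z)=Q(z,0)$. The points $0$ and $1/3$ are fixed.

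Put $\ell_j=\lceil(4/3)^j\rceil$. Let $\beta$ be the real number with base four expansion
\[
\beta=0.\,1^{\ell_1}0^{\ell_1}1^{\ell_2}0^{\ell_2}\cdots,
\]
where exponents denote repetition. Its orbit alternates between ever longer stays near $1/3$ and near $0$. We mark three distinct points on the circle $\Gamma-\tau/4$:
\[
b=(\beta-\tau)/4,\qquad c=-\tau/4,\qquad e=1/8-\tau/4.
\]
The next lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:family}
There is a family $g_s$ of holomorphic endomorphisms of $\PP^2$, depending holomorphically on $s$ in a neighborhood of a disc $|s|\le\varepsilon_0$ and acting on $\cC$ as multiplication by $4$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\lambda_s(0)=1/4$, $B_s(0,0)=0$ and $\lambda_s(1/3)=\Lambda=4^\mu\exp(2\pi i\vartheta)$, where $\mu>10$ and $1,\mu,\vartheta$ are rationally independent.
\item $|\lambda_s|$ is bounded away from zero on a fixed neighborhood of $K_0$.
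\item $\lambda_s(z)/(z-e-s)$ is holomorphic and nonzero for $|z-e|\le2\varepsilon_0$. Moreover $\lambda_0(b+z)=16\kappa'z^2+O(z^3)$ with $\kappa'\ne0$.
\item Let $\xi$ be the first component of $g_0$ near $(c,0)$, with $\xi(c,0)=0$. In the coordinates $(\xi,w)$ the second component is $w(\kappa\xi+\gamma w+O(|\xi|^2+|w|^2))$, with $\kappa\gamma\neq0$.
\item With $q_t=(1-4^{-t})/3$, the series
\[
S=\sum_{t\ge1}\frac{4^tB_{s(t)}(q_t,0)}{\lambda_{s(1)}(q_1)\cdots\lambda_{s(t)}(q_t)}
\]
is bounded away from zero, uniformly over all sequences of parameters $s(t)$.
\item $\Lyap(g_s)>0$.
\end{enumerate}
\end{lemma}

By (d), the critical set of $g_0$ near $(c,0)$ is a curve $w=\chi(\xi)$. Denote its points by $x(\xi)$. Then
\begin{equation}\label{e:crit}
g_0(x(\xi))=(\xi,\psi(\xi)),\qquad \chi(\xi)\sim-\frac{\kappa\xi}{2\gamma},\qquad\psi(\xi)\sim-\frac{\kappa^2\xi^2}{4\gamma}\quad(\xi\to0).
\end{equation}
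At $x(\xi)$ the derivative $Dg_0$ has rank one, and its kernel is $\ker d\xi$.

\begin{remark}
Close to $\cC$ and away from the zeros of $\lambda_s$, the map $g_s$ multiplies the form $dz\wedge dw/w$ by nearly $4$. This growth of volume is the reason that we send the orbit through the critical curve before each fold.
\end{remark}

To gain parameters we take compositions. For an integer $m\ge3$, to be fixed later, put $n=4m+1$ and
\[
f_s=g_{s_{4m}}\circ\cdots\circ g_{s_1}\circ g_{s_0},\qquad s=(s_1,\dots,s_{4m}),\quad s_0=0.
\]
Indices of $s$ are read modulo $n$. Since every factor preserves $\mathrm{Leb}$ on $\cC$,
\begin{equation}\label{e:lyap}
\Lyap(f_s)=\sum_i\Lyap(g_{s_i})>0.
\end{equation}

The construction proceeds in steps $j$. In step $j$ we write $\ell=\ell_j$ and $M=M_j=\lfloor\ell/2\rfloor$. All estimates are for $j$ large, depending on $m$, and $o(1)$ refers to $j\to\infty$, uniformly in all variables. Unless stated otherwise, constants $C$ and those implicit in $O$ and $\asymp$ depend on neither $j$ nor $m$.

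Step $j$ uses a real reference parameter $s^*$ with $|s_i^*|<\varepsilon_0/2$, and the four indices $I_j=\{4i+1,\dots,4i+4\}$, where $0\le i<m$ and $i\equiv j\pmod m$. Let $\mathcal D_j$ be the polydisc of complex parameters given by
\[
s_i=s_i^*+4^{-M}\theta_i,\quad|\theta_i|<\tfrac12\operatorname{Im}\tau\quad(i\in I_j),\qquad|s_i-s_i^*|<\ell^{-2}\quad(i\notin I_j).
\]
Along an orbit $y_t=4^ty_0$ in $\cC$ we apply $g_{s_{t+1}}$ at time $t$, and we write
\[
P_t(s)=\prod_{r<t}\lambda_{s_{r+1}}(y_r),\qquad B_t(s)=B_{s_{t+1}}(y_t,0).
\]
An orbit piece $y_0,\dots,y_N$ is \emph{admissible} for two indices $i_1,i_2\in I_j$ if the following hold.
\begin{itemize}
\item $N\le C\ell$, $n$ divides $N+1$, and $y_N\in\{b,c\}$.
\item There are times $T_1<T_2<N$ and numbers $r_1\in[1,2]$, $r_2\in[3,4]$ with $T_a+1\equiv i_a\pmod n$ and $y_{T_a}=e+s^*_{i_a}+4^{-M}(\tau+r_a+o(1))$ for $a=1,2$.
\item All other $y_t$ with $t<N$ lie within $O(2^{-\ell})$ of $K_0$.
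\end{itemize}
When $s$ varies in $\mathcal D_j$, the factors of $P_N$ at times other than $T_1,T_2$ change by $1+O(\ell^{-2})$, by (b). The two remaining factors have modulus $\asymp4^{-M}$ and are described by (c). Hence
\begin{equation}\label{e:alpha}
P_N(s)=P_N(s^*)\,\alpha\,(1+o(1)),\qquad\alpha=\Big(1-\frac{\theta_{i_1}}{\tau+r_1}\Big)\Big(1-\frac{\theta_{i_2}}{\tau+r_2}\Big).
\end{equation}
Likewise $|P_t(s)|\asymp|P_t(s^*)|$ for all $t\le N$, and $P_t(s)=P_t(s^*)(1+o(1))$ for $t\le T_1$.

The following lemma describes the orbits in $\PP^2$ that follow such a piece.

\begin{lemma}\label{l:shadow}
Take an admissible piece and $R>0$ with $R|P_t(s^*)|\le C4^{-\ell}$ for $t\le N$. For $s\in\mathcal D_j$, $|W|<R$ and $|\zeta|<C4^{-\ell}$ there is an orbit $(z_{t+1},w_{t+1})=g_{s_{t+1}}(z_t,w_t)$, $0\le t\le N$, holomorphic in $(s,W,\zeta)$, with $w_0=W$ and $z_{N+1}=4y_N+\zeta$. It satisfies $z_t=y_t+O(4^{-\ell})$ and $w_t=WP_t(s)(1+o(1))$ for $t\le N$, and
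\begin{equation}\label{e:z0}
z_0=y_0+4^{-N-1}\zeta-W\sum_{t=0}^N4^{-t-1}P_t(s)\big(B_t(s)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $z_t=y_t+\delta_t$ and $w_t=WP_t(s)\eta_t$. Every fixed point of
\[
\delta_t\mapsto4^{t-N-1}\zeta-\sum_{r=t}^N4^{t-r-1}w_rB_{s_{r+1}}(z_r,w_r),\qquad
\eta_t\mapsto\prod_{r<t}\frac{Q_{s_{r+1}}(z_r,w_r)}{\lambda_{s_{r+1}}(y_r)}
\]
gives an orbit with the required boundary values. Consider this map on the polydisc $|\delta_t|<C'4^{-\ell}$, $|\eta_t-1|<1/2$, $0\le t\le N$. The new $\delta_t$ is $O(4^{-\ell})$, with a constant independent of $C'$. Each factor of the new $\eta_t$ is $1+O(4^{-\ell})$, except for at most two factors $1+O(4^{M-\ell})$. So the new $\eta_t$ is $1+o(1)$.

For large $C'$ the polydisc is therefore mapped onto a relatively compact subset of itself. By the Schwarz lemma there is a unique fixed point, and it depends holomorphically on the parameters. The equation for $\delta_0$ gives \eqref{e:z0}.
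\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For every smooth cubic $\cC\subset\PP^2$ there is a holomorphic endomorphism $f$ of $\PP^2$, of degree at least two and with $f(\cC)=\cC$, such that:
\begin{enumerate}
\item the transverse Lyapunov exponent $\Lyap(f)$ is positive;
\item $f$ has a wandering Fatou component that is contained in $\mathcal B(\cC)$.
\end{enumerate}
In particular, statements \textup{(I)}, \textup{(II)} and \textup{(III)} are false.
\end{theorem}

The geometric part of the proof is the following folding lemma. In it, $\alpha$ and $\alpha'$ are expressions as in \eqref{e:alpha}, for the first two and the last two indices of $I_j$.

\begin{lemma}\label{l:fold}
For large $j$ and any $s^*$, there are a positive integer $\nu_j$ with $n\nu_j\le C\ell$, and holomorphic functions $\Xi_j(s,u)$ and $F_{j,i}(s,u,v)$ of $s\in\mathcal D_j$, $|u-2|<1/2$, $|v-1|<1/2$, with
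\begin{align*}
\Xi_j&=1+O(4^{-\ell}),& F_{j,1}&=u-1-\alpha u^2/4+o(1),\\
F_{j,2}&=1-\alpha u/2+o(1),& F_{j,3}&=\alpha\alpha'u^2/4-v+o(1),
\end{align*}
such that the following holds. If $F_{j,1}=F_{j,2}=F_{j,3}=0$, then $x=x(4^{-\ell_j}\Xi_j)$ satisfies
\[
f_s^{\nu_j}(x)=x(4^{-\ell_{j+1}}v),\qquad Df_s^{\nu_j+1}(x)=0,
\]
and $f_s^i(x)$ is within $O(4^{-\ell})$ of $\cC$ for $0\le i\le\nu_j$.
\end{lemma}

\begin{proof}
We join two admissible pieces, both supplied by Lemma~\ref{l:tune} below. We work with $|u-2|<1$ and shrink this disc at the end.

\smallskip\noindent\emph{The size of the fold.}
Let $\beta_j$ be the truncation of $\beta$ after the run $1^{\ell_j}$. It has $k=(7+o(1))\ell$ digits, of which $(4+o(1))\ell$ are ones. Put $Z=\beta_j-\beta$, so that $|Z|\asymp4^{-k-\ell}$. Let $\hat P_t$ and $\hat B_t$ be the quantities $P_t(s^*)$ and $B_t(s^*)$ along the orbit of $\beta_j$. Define
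\[
\sigma=\sum_{t\ge0}4^{-t-1}\hat P_t\hat B_t.
\]
By (a), the terms with $t\ge k$ vanish.

If $t$ digits of the current run remain, the orbit is within $O(4^{-t})$ of $1/3$ for a run of ones, and of $0$ for a run of zeros. So by (a) and (b), a stretch of $n_1$ ones and $n_0$ zeros contributes a factor of modulus $4^{\mu n_1-n_0}$, up to a bounded factor for each run. There are only $O(\ln\ell)$ runs. In particular $|\hat P_k|=4^{(4\mu-3+o(1))\ell}$.

For $k-\ell\le t<k$ the orbit is at $q_{k-t}$, and $|\hat P_t|\asymp|\hat P_k||\Lambda|^{t-k}$. For $t<k-\ell$, the digits $t+1,\dots,k$ contain $n_1\ge\ell$ ones and at most $n_1$ zeros. This gives $4^{-t}|\hat P_t|\le4^{-6\ell}4^{-k}|\hat P_k|$. Thus $\sigma=4^{-k-1}\hat P_k(S+o(1))$, with $S$ a series as in (e), and
\begin{equation}\label{e:sigma}
|\sigma|\asymp4^{-k}|\hat P_k|\asymp\sum_{t\ge0}4^{-t}|\hat P_t|.
\end{equation}
Define two heights
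\[
W_*=-Z/\sigma,\qquad\omega=W_*/(4\kappa'Z^2).
\]
Then $|W_*\hat P_t|\le C4^{-\ell}$ for all $t$, and
\[
|W_*|=4^{-(4\mu-2+o(1))\ell},\qquad|\omega|=4^{-(4\mu-18+o(1))\ell}=o(|Z|^2).
\]

\smallskip\noindent\emph{From $c$ to $b$.}
Apply Lemma~\ref{l:tune} with the first two indices of $I_j$, end point $b$, and
\[
(Y,k',W,W')=\big(4^{-\ell},\ \ell,\ \psi(4^{-\ell}),\ \omega\big).
\]
Its hypotheses hold by \eqref{e:crit}, because the products along the orbit of $4^{-\ell}$ are $\asymp4^{-t}$ for $t\le\ell$. Then apply Lemma~\ref{l:shadow} with $R=2|\psi(4^{-\ell})|$ and $\zeta=Zu$. In \eqref{e:z0}, the terms with $t\le\ell$ contribute $O(R)=O(4^{-2\ell})$. The later terms also contribute $O(4^{-2\ell})$, since all heights are $O(4^{-\ell})$. So $z_0=4^{-\ell}(1+O(4^{-\ell}))$.

It follows that $W\mapsto\psi(z_0)$ maps the disc $|W|<R$ onto a relatively compact subset of itself. Take for $W$ its fixed point, which is holomorphic in $(s,u)$, and set $\Xi_j=4^\ell z_0$. By \eqref{e:crit}, the orbit now starts at $g_0(x)$, with $x=x(4^{-\ell}\Xi_j)$.

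It arrives near $b$ at height $w_N=\omega\alpha(1+o(1))$, with $z_N=b+Zu/4+O(\omega)$. The next factor is $g_0$. By (c) and $\omega=o(Z^2)$, the next point of the orbit is $(\beta+Zu,V(s,u))$, where
\begin{equation}\label{e:parabola}
V(s,u)=w_N\kappa'Z^2u^2(1+o(1))=W_*\,\frac{\alpha u^2}4\,(1+o(1)).
\end{equation}

\smallskip\noindent\emph{From $b$ to $c$.}
Apply Lemma~\ref{l:tune} with the last two indices of $I_j$, end point $c$, and
\[
(Y,k',W,W')=\big(\beta_j,\ k,\ W_*,\ \chi(4^{-\ell_{j+1}})\big).
\]
Call the length of this piece $N'$. Apply Lemma~\ref{l:shadow} with $R=C|W_*|$ and $\zeta=4^{-\ell_{j+1}}v$, and write $z_0=\Theta(s,W,v)$.

For $t\le k+2\ell$ we have $P_t(s)=\hat P_t(1+o(1))$ and $B_t(s)=\hat B_t+o(1)$. The terms of \eqref{e:z0} with larger $t$ add up to $O(4^{-k-3\ell})=o(Z)$. Using \eqref{e:sigma} we get
\[
\Theta(s,W,v)=\beta+Z-\sigma W+o(Z).
\]
Now take $W=V(s,u)$ and define
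\[
F_{j,1}=\frac{\beta+Zu-\Theta(s,V(s,u),v)}Z,\qquad F_{j,2}=\partial_uF_{j,1},\qquad F_{j,3}=\frac{w_{N'}-\chi(\zeta)}{\chi(4^{-\ell_{j+1}})}.
\]
The stated asymptotics follow from $\sigma W_*=-Z$, from \eqref{e:crit}, \eqref{e:alpha} and \eqref{e:parabola}, and from Cauchy's estimate in $u$.

Put $n\nu_j=N+N'+2$. If $F_{j,1}=0$, the two orbits join. Their last point $f_s^{\nu_j}(x)$ has $\xi=\zeta$, so it equals $x(\zeta)$ if also $F_{j,3}=0$. All heights along the way are $O(4^{-\ell})$.

\smallskip\noindent\emph{Vanishing of the derivative.}
Let $G$ be the composition of the first $N+2$ factors, which takes $x$ to $(\beta+Zu,V)$. Since $x$ is critical for $g_0$, the rank of $DG(x)$ is at most one. Varying $u$ shows that its image is spanned by $(Z,\partial_uV)$. If $F_{j,2}=0$, this vector is a multiple of $(\partial_W\Theta,1)$, and so is tangent to the curve $W\mapsto(\Theta(s,W,v),W)$.

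The next $N'$ factors map this curve into $\{\xi=\zeta\}$. Hence the image of $Df_s^{\nu_j}(x)$ lies in $\ker d\xi$, which is the kernel of $Dg_0$ at $x(\zeta)$. As $g_0$ is the first factor of $f_s$, we find $Df_s^{\nu_j+1}(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We will take $f=f_s$ for a suitable $s$, so that (1) follows from \eqref{e:lyap}.

\smallskip\noindent\emph{Choice of $m$.}
Since $n(\nu_j+\nu_{j+1})\le C\ell_j$, there is a constant $D\ge1$, independent of $m$, with the following property. For large $j$, the iterates $f_s^i$ with $i\le\nu_j+\nu_{j+1}$ have Lipschitz constant at most $\exp(D\ell_j)$, both in the point and in $s$ (with the maximum norm). Fix $m$ with
\begin{equation}\label{e:m}
(4/3)^m>40D.
\end{equation}
In the rest of this proof constants may depend on $m$.

\smallskip\noindent\emph{Finite chains.}
Take $j_0$ large and $s^{(j_0-1)}=0$. We define real parameters $s^{(J)}$, $J\ge j_0$, by induction. At stage $J$, apply Lemma~\ref{l:fold} for step $J$ with $s^*=s^{(J-1)}$, and keep the functions already chosen for earlier steps. Let
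\[
A_J=\{j\ge j_0\;;\;J-m<j\le J\}.
\]
For $j\in A_J$ introduce unknowns $X_j=(\theta_j,u_j,v_j)\in\R^4\times\C^2$. They determine $s$ by
\[
s_i=s_i^{(j-1)}+4^{-M_j}\theta_{j,i}\qquad(i\in I_j),
\]
where coordinates that have not yet been used stay zero. Each coordinate is reassigned once in $m$ steps. So for every $j\in A_J$ we have $|s-s^{(j-1)}|=O(4^{-M_{j-m}})=o(\ell_j^{-2})$, and therefore $s\in\mathcal D_j$. This remains true for complex $\theta_j$. For large $j_0$, all coordinates stay below $\varepsilon_0/2$ in modulus.

Consider the system
\begin{equation}\label{e:system}
F_{j,1}=F_{j,2}=F_{j,3}=0,\qquad v_j=\begin{cases}\Xi_{j+1}(s,u_{j+1}),&j<J,\\1,&j=J,\end{cases}\qquad(j\in A_J).
\end{equation}
Without the error terms of Lemma~\ref{l:fold}, it decouples into systems with solution $X_j=(0,2,1)$. At this point the differentials of the four equations are
\[
-d\alpha,\qquad-d\alpha-\tfrac12du,\qquad d\alpha+d\alpha'+du-dv,\qquad dv.
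\]
Because $(\tau+r_1)/(\tau+r_2)$ is not real, $d\alpha$ and $d\alpha'$ are isomorphisms $\R^2\to\C$. So the differential is invertible, uniformly in $r_1,r_2$.

The error terms are holomorphic and $o(1)$ on complex polydiscs of fixed size in the unknowns. By Cauchy's estimate they are $C^1$-small on smaller ones. The contraction principle now gives a unique solution of \eqref{e:system} in a small ball about $(0,2,1)_{j\in A_J}$, of radius independent of $J$. It also bounds the distance from any point of this ball to the solution by a constant times the error in the equations at that point. Both conclusions hold equally for a subsystem in which the omitted unknowns are treated as given data.

Let $s^{(J)}$ be the parameter of this solution, and put $x_j^{(J)}=x(4^{-\ell_j}\Xi_j)$. By Lemma~\ref{l:fold}, whenever $j,j+1\in A_J$,
\begin{equation}\label{e:chain}
f_{s^{(J)}}^{\nu_j}\big(x_j^{(J)}\big)=x_{j+1}^{(J)},\qquad Df_{s^{(J)}}^{\nu_j+1}\big(x_j^{(J)}\big)=0.
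\end{equation}

\smallskip\noindent\emph{Comparison of stages.}
The solutions at stages $J-1$ and $J$ both solve the subsystem indexed by $A_{J-1}\cap A_J$, but with different data. These data are the parameters $s_i$, $i\in I_J$, which change by $O(4^{-M_J})$, and the prescribed value of $v_{J-1}$, which changes by $O(4^{-\ell_J})$.

For $j\in A_{J-1}\cap A_J$ the sets $I_j$ and $I_J$ are disjoint. So $\mathcal D_j$ has radius $\ell_j^{-2}$ in these parameters, and the derivatives of $F_{j,i}$ and $\Xi_j$ with respect to them are $O(\ell_J^2)$. The two solutions thus differ by $O(\ell_J^22^{-\ell_J})$. For large $j_0$ this yields
\begin{equation}\label{e:close}
|s^{(J)}-s^{(J-1)}|+\dist\big(x_j^{(J)},x_j^{(J-1)}\big)\le\exp(-\ell_J/2)\qquad(j\in A_{J-1}\cap A_J).
\end{equation}
In particular $s^{(J)}$ converges to some $s^\infty$. Put $f=f_{s^\infty}$.

\smallskip\noindent\emph{An open set in the basin.}
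Let $x_j=x_j^{(j+m-1)}$, and let $U_j$ be the ball about $x_j$ of radius $\exp(-10D\ell_j)$. Fix a large $j$, and put $J=j+m-1$ and $G=f_{s^{(J)}}^{\nu_j+\nu_{j+1}}$. By \eqref{e:chain},
\[
G(x_j)=x^{(J)}_{j+2},\qquad DG(x_j)=0.
\]
The map $G$ sends a ball of radius $\asymp\exp(-D\ell_j)$ about $x_j$ into a coordinate ball of fixed size. The Schwarz lemma therefore gives, for $x\in U_j$,
\[
\dist(G(x),G(x_j))\le C\exp(2D\ell_j)\dist(x,x_j)^2\le C\exp(-18D\ell_j).
\]
By \eqref{e:m} and \eqref{e:close}, both $|s^\infty-s^{(J)}|$ and $\dist(x_{j+2}^{(J)},x_{j+2})$ are at most $\exp(-19D\ell_j)$. Hence $f^{\nu_j+\nu_{j+1}}(U_j)$ lies within $C\exp(-18D\ell_j)$ of $x_{j+2}$. Since $10\ell_{j+2}/\ell_j\to160/9<18$, we conclude that
\[
f^{\nu_j+\nu_{j+1}}(U_j)\subset U_{j+2}
\]
for all large $j$. The intermediate images of $U_j$ lie within $C\exp(-9D\ell_j)$ of the corresponding points of the chain \eqref{e:chain}, and those points are within $O(4^{-\ell_j})$ of $\cC$.

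So for a fixed large $j$, the sets $f^i(U_j)$ approach $\cC$ and their diameters tend to zero. Thus $U_j$ lies in a Fatou component $U$. Every limit of iterates on $U$ is constant on $U_j$, with value in $\cC$, and is therefore constant on $U$. This proves $U\subset\mathcal B(\cC)$.

Finally suppose that $f^i(U)$ and $f^{i+p}(U)$ lie in the same Fatou component, with $p\ge1$. Limits of iterates on that component are constant on the open set $f^i(U)$, hence on the whole component. It follows that every accumulation point of an orbit in $U$ is fixed by $f^p$. But orbits in $U_j$ accumulate at $c$, which is not periodic because $c\ne0=4c$ in $\cC$. So $U$ is wandering.
\end{proof}

It remains to construct the orbit pieces. The last step of the construction is the tuning argument of \cite[Lemma~2.10]{FHS}.

\begin{lemma}\label{l:tune}
Let $Y\in\R$ satisfy $4^{k'}Y\in\Z$, with $k'\le8\ell$, and let $\hat P_t$ be the products $P_t(s^*)$ along its orbit. Suppose that
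\[
|W|,|W'|\ge\exp(-C\ell),\qquad|W'|\le C4^{-\ell},\qquad|W\hat P_t|\le C4^{-\ell}\quad(t\le k').
\]
For any distinct $i_1,i_2\in I_j$ and any end point $y\in\{b,c\}$, there is an admissible piece with $y_N=y$, $T_1\ge k'+3\ell$ and $y_0=Y+O(4^{-k'-3\ell})$, such that
\[
WP_N(s^*)=W'(1+o(1)),\qquad|WP_t(s^*)|=O(4^{-\ell})\quad(t\le N).
\]
\end{lemma}

\begin{proof}
Choose $r_1\in[1,2]$ and $r_2\in[3,4]$ so that $Y_a=e+s^*_{i_a}+4^{-M}(\tau+r_a)$ satisfies $4^MY_a\in\Omega$. This is possible because $s^*$ is real. Put
\[
Y_3=\tfrac13+4^{-h}(y-\tfrac13),\qquad y_0=Y+\sum_{a=1}^34^{-T_a}Y_a,\qquad N=T_3+h.
\]
Here, for a constant $C_1\ge3$, we take
\[
T_1-k'\in[C_1\ell,(C_1+1)\ell],\qquad T_2-T_1,\ T_3-T_2\in[2\ell,3\ell],\qquad h\in[\ell,2\ell].
\]
The required congruences modulo $n$ can be met since $n\le\ell$.

Modulo $\Omega$, the term $Y$ drops out of $4^ty_0$ at time $k'$, and the term with $Y_a$, $a=1,2$, at time $T_a+M$. Up to errors $O(2^{-\ell})$, the orbit thus runs as follows.
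\begin{itemize}
\item It follows $Y$ in $\Gamma$.
\item For $a=1,2$, it approaches $Y_a$ through the circles $\Gamma-4^{-t}\tau$, $t\ge2$. It is at $Y_a+O(4^{-2\ell})$ at time $T_a$, and returns to $0$ through the circles $\Gamma+4^{-t}\tau$, $t\ge1$.
\item It moves along $\Gamma$ to $Y_3$.
\end{itemize}
For $t\ge T_3$ we have exactly $y_t=\frac13+4^{t-N}(y-\frac13)$, which lies in $K_0$ if $t<N$. So the piece is admissible.

For $t\le k'$ we have $P_t=\hat P_t(1+o(1))$. For $k'\le t\le T_1$ we have $y_t=O(4^{t-T_1})$, so that $|P_t|\asymp4^{k'-t}|P_{k'}|$. At most $8\ell$ bounded factors follow. We can therefore fix $C_1$ so that $|WP_t|\le|W'|$ for $T_1\le t\le N$. All factors are bounded below, except two of size $4^{-M}$. Hence $X=W'/(WP_N)$ satisfies $1\le|X|\le\exp(C\ell)$.

By (a) and Kronecker's theorem, the rotation of $\R^2/\Z^2$ by $(\mu,n\vartheta)$ is minimal. So its orbit visits every $\varepsilon$-ball with gaps bounded in terms of $\varepsilon$. Take the first integer $a_2\ge(\log_4|X|)/(n\mu)$ for which $a_2(\mu,n\vartheta)$ is $\varepsilon$-close to $((\log_4|X|)/n,\arg X/2\pi)$ modulo $\Z^2$. Let $a_1\ge0$ be the integer nearest to $\mu a_2-(\log_4|X|)/n$. It is bounded in terms of $\varepsilon$ and $n$. Letting $\varepsilon$ tend to zero slowly with $j$, we obtain
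\[
4^{-na_1}\Lambda^{na_2}=X(1+o(1)),\qquad na_1\le\ell,\qquad na_2\le C\ell.
\]

Now increase $T_1,T_2,T_3$ by $na_1$ and $h$ by $na_2$. This inserts $na_1$ points at time $k'+\ell$, and $na_2$ points in the middle of the final stay near $1/3$. The inserted points are within $O(2^{-\ell})$ of $0$ and $1/3$ respectively. The old points keep their times modulo $n$. They move by $O(2^{-\ell})$, and the two near $e$ move by $O(4^{-\ell})$.

The new piece is admissible, and $P_N$ has been multiplied by $4^{-na_1}\Lambda^{na_2}(1+o(1))$. Thus $WP_N=W'(1+o(1))$. The bound on $WP_t$ persists for $t\le T_3$, and for $t\ge T_3$ we have $|P_t|\asymp|P_N||\Lambda|^{t-N}$.
\end{proof}

\section{Repelling periodic points}

The map in Theorem~\ref{t:main} has a repelling fixed point on $\cC$ by construction. In general we have the following. It strengthens the theorem of \cite{BDM} that $\cC$ has no trapping neighborhood, since a trapped attracting set contains a neighborhood of each of its repelling periodic points.

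\begin{theorem}\label{t:rep}
Let $f$ be a rational map of $\PP^2$ of degree $d\ge2$. Let $\cC=f(\cC)$ be an irreducible curve of geometric genus one without points of indeterminacy. Then $\cC$ contains a repelling periodic point of $f$.
\end{theorem}

\begin{proof}
Let $\iota:E\to\cC$ be the normalization. The map $f$ lifts to an affine map $A$ of $E$ with multiplier $a$, where $|a|^2=d$ \cite[Section~2]{BDM}.

Suppose first that $\iota$ is not an immersion. The finite set where $D\iota=0$ is mapped into itself by $A$, so it contains a point of some period $k$. The local ring of the corresponding singular branch is a subring of finite codimension in $\C\{t\}$, on which $f^k$ acts by $t\mapsto a^kt$. Its Zariski cotangent space is the cotangent space of $\PP^2$. So both eigenvalues of $Df^k$ are positive powers of $a^k$, and we are done.

Now let $\iota$ be an immersion, and trivialize $TE$. In the exact sequence
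\[
0\to TE\to\iota^*T\PP^2\to\mathcal N\to0
\]
the line bundle $\mathcal N$ has positive degree. The sequence does not split holomorphically. Indeed, the middle term is a quotient of $\iota^*\mathcal O(1)^{3}$, and so has no nonzero map to the trivial bundle. Let $\lambda:\mathcal N\to A^*\mathcal N$ be the transverse derivative, and $\lambda_k$ that of $f^k$. We need a point of some period $k$ with $|\lambda_k|>1$.

\smallskip\noindent\emph{An eigensection.}
Define an operator on $H^0(E,\mathcal N)$ by
\[
(\mathcal Lh)(z)=\sum_{A(y)=z}\lambda(y)h(y).
\]
Choose a smooth projection $\pi:\iota^*T\PP^2\to TE$. Then $\phi=\bar\partial\pi$ is a $(0,1)$-form with values in $\mathcal N^*$, and it is not $\bar\partial$-exact. By Serre duality the functional $\mathcal I(h)=\int_E\phi(h)\wedge dz$ is nonzero.

The map $\pi\circ Df-a\pi$ vanishes on $TE$, so it is a smooth section of $\mathcal N^*$. Its $\bar\partial$ equals $(A^*\phi)\circ\lambda-a\phi$. Stokes' theorem and $A^*dz=a\,dz$ give
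\[
a\,\mathcal I(h)=\int_E(A^*\phi)(\lambda h)\wedge dz=a^{-1}\mathcal I(\mathcal Lh).
\]
So there is $h\neq0$ with $\mathcal Lh=a^2h$. The meromorphic function
\[
\rho=\frac d{a^2}\,\frac{\lambda h}{h\circ A}
\]
then has mean value $1$ on the fibers of $A$. Note that $|d/a^2|=1$.

\smallskip\noindent\emph{The case of constant $\rho$.}
Here $\rho=1$, so $A$ maps the nonempty zero set of $h$ into itself. Take a zero of period $k$ and order $r$. Comparing leading terms in $\lambda_kh=(a^2/d)^k\,h\circ A^k$ gives $|\lambda_k|=|a|^{kr}>1$ at this point.

\smallskip\noindent\emph{The case of nonconstant $\rho$.}
Put $\rho_k=\prod_{t<k}\rho\circ A^t$, and fix $k$ with $d^k>\deg\rho$. Call $z$ generic if it lies outside the grand orbits of the zeros of $h$ and $\lambda$. We claim that for some $\varepsilon>0$, every generic $z$ has a preimage $y$ under $A^k$ with $|\rho_k(y)|\ge1+\varepsilon$.

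Suppose not. As $\rho_k$ has mean value $1$ on the fibers of $A^k$, a limit gives a point $z$ with $\rho_k=1$ on all of $A^{-k}(z)$. Taking means on the fibers of $A$ shows that $\rho_{k-1}=1$ on $A^{-(k-1)}(z)$. Thus $\rho=1$ at $d^k$ distinct points, which is impossible.

Iterating the claim backward from one generic point shows that $\sup\|\lambda_{ik}\|\ge C^{-1}(1+\varepsilon)^i$ for all $i$. Since $\ln\|\lambda\|$ is upper semicontinuous, a limit of empirical measures, and then one of its ergodic components $\nu$, satisfies $\int\ln\|\lambda\|\,d\nu>0$. In particular the logarithm of the distance to the zeros of $\lambda$ is $\nu$-integrable.

Take a typical backward orbit $(z_{-t})$ for $\nu$. Its distance to the zeros of $\lambda$ at time $-t$ is at least $C^{-1}|a|^{-t/2}$. So there is $r>0$ such that
\[
\|\lambda_t(z_{-t}+a^{-t}\zeta)\|\asymp\|\lambda_t(z_{-t})\|\to\infty
\]
uniformly for $|\zeta|\le r$. By recurrence, $z_{-t}$ is within $r/2$ of $z_0$ for infinitely many $t$. For large such $t$, the inverse branch $z_0+\zeta\mapsto z_{-t}+a^{-t}\zeta$ has a fixed point with $|\zeta|\le r$. At this point $|\lambda_t|>1$.
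\end{proof}

\section{Open problems and conjectures}

Our maps have degree $16^{4m+1}$, where $m$ is fixed by \eqref{e:m}. The proof uses many independent parameters, so it says nothing about (I), (II) and (III) for single Desboves maps. It also does not produce examples with negative exponent, because we obtain the multiplier $\Lambda$ by making the transverse derivative large on most of $\cC$. Apart from \eqref{e:lyap}, however, the construction never uses the sign of the exponent.

\begin{conjecture}
There is a holomorphic map with an invariant smooth cubic $\cC$ for which $\Lyap(f)<0$ and $\mathcal B(\cC)$ has interior points.
\end{conjecture}

The parameter $s^\infty$ satisfies infinitely many conditions of exponential precision. This leaves room for a typical version of the statements in \cite{BDM}.

\begin{conjecture}
Fix a smooth cubic and a self-map of it that extends to $\PP^2$. Then \textup{(I)}, \textup{(II)} and \textup{(III)} hold for Lebesgue almost every holomorphic extension.
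\end{conjecture}

\appendix

\section{Construction of the family $g_s$}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:family}]
Let $\Phi=0$ be the equation of $\cC$. Multiplication by $4$ pulls $\mathcal O_\cC(1)$ back to $\mathcal O_\cC(16)$. It is therefore induced by a homogeneous map $F:\C^3\to\C^3$ of degree $16$ without zeros over $\cC$; see \cite[Section~2]{BD}. The same holds for $F+\Phi H$, for any $H$ of degree $13$.

Consider the pair $(B(z,0),\lambda(z))$, which is the derivative of the map with respect to $w$. Adding $\Phi H$ changes it by the image of $H(z)$ under a linear surjection $\C^3\to T_{4z}\PP^2$ that depends holomorphically on $z$. Since $\mathcal O_\cC(13)$ has degree $39$, the Riemann--Roch theorem lets us prescribe the jets of this change along any effective divisor of degree at most $38$ supported in $K$.

First choose $H^0$ so that the pair $(B^0,\lambda^0)$ of $F+\Phi H^0$ equals $(0,1/4)$ at $0$, and so that $\lambda^0$ has simple zeros at $c,e$ and a double zero at $b$. Next choose $H^1$ so that its contribution $(B^1,\lambda^1)$ has the following properties.
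\begin{itemize}
\item It vanishes at $0$, and $\lambda^1$ vanishes to order at least three at $b$ and two at $c,e$.
\item $B^1(q_1)\ne0$, and $\lambda^1$ is nonzero at $1/3$, at every $q_t$, and at the zeros of $\lambda^0$ in $K_0$.
\end{itemize}
This is possible because the second item excludes only countably many proper hyperplanes from the vector space defined by the first.

Take $H=H^0+TH^1$ with $T\in\C$, so that $\lambda=\lambda^0+T\lambda^1$. This function vanishes somewhere on $K_0$ only if $-T\in(\lambda^0/\lambda^1)(K_0)$, which is a set of zero area. The independence condition in (a) also holds for almost every $T$.

As $T\to\infty$ we have $\mu\to\infty$. The first term of the series $S$ for this map tends to $4B^1(q_1)/\lambda^1(q_1)\neq0$. The other terms add up to $O(1/T)$, since $\lambda^1$ is bounded away from zero on the points $q_t$. The integral of $\ln\|\cdot\|$ is continuous on the nonzero holomorphic sections of a line bundle over $\cC$. Hence
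\[
\Lyap=\ln|T|+\int_\cC\ln\|\lambda^1+T^{-1}\lambda^0\|\,d\mathrm{Leb}\to\infty.
\]
Fix a large $T$ outside the two exceptional null sets.

Now add $\Phi^2H'$, with $H'$ of degree $10$. This does not change $(B(z,0),\lambda(z))$, and it changes $\gamma$ by an arbitrary amount. Indeterminacy at a given point of $\PP^2\setminus\cC$ imposes three independent conditions on $H'$, while $\PP^2$ has dimension two. So a generic $H'$ gives a holomorphic map $g_0$ with $\gamma\ne0$. We have $\kappa\neq0$ because the zero at $c$ is simple.

Finally choose $H^2$ with $B^2(0)=\lambda^2(0)=\lambda^2(1/3)=0$ and $\lambda^2(e)\ne0$. Adding a small multiple of $\Phi H^2$ preserves (a) and moves the simple zero $e$ with nonzero speed. Parametrize the resulting family so that this zero is at $e+s$. For small $\varepsilon_0$ all $g_s$ are holomorphic, and (b), (c) and (f) hold by continuity. Property (e) follows by dominated convergence, since the terms of $S$ are uniformly $O((4/|\Lambda|)^t)$.
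\end{proof}

\end{document}
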